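# Analyticity in time for fractional SDEs with Hurst index $H>1/4$

Claude

*Autonomous unpublished manuscript*

We prove that $t\mapsto \mathrm E[f(X_t)]$ extends holomorphically to the sector $|\arg t|<\frac\pi2\min(1,\frac{1-H}{H})$ when $X$ solves a multidimensional equation driven by a fractional Brownian motion with Hurst index $H>1/4$, with a drift in the span of the noise vector fields. The vector fields and $f$ are smooth but need not be analytic, and no ellipticity is required. Hypoelliptic densities and finite-dimensional distributions are analytic in time as well. The proof rests on a dimension-free inequality: for divergence-free vector fields, the transition operators remain contractions of $\mathrm L^2$ when the variance of the noise takes complex values in an explicit, optimal sector. We also show that backward uniqueness holds for all driftless divergence-free equations if and only if $H\le 1/2$.

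*Keywords:* analytic semigroup; backward uniqueness; fractional Brownian motion; rough differential equation; Weyl operators

## 1. Introduction

This paper concerns the dependence on time of

$$P_tf(x)\triangleq \mathrm E[f(X_t^x)]\qquad\text{and}\qquad \mathrm E[f_1(X^x_{t_1})\cdots f_k(X^x_{t_k})],\tag{1}$$

where $X^x$ solves the equation

$$X_t=x+\int_0^tV_0(X_s)\,\mathrm ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,\mathrm dB^i_s\tag{2}$$

in $\mathbb R^n$. The vector fields belong to $C_b^\infty$, that is, they are bounded together with all their derivatives. The process $B$ is a $d$-dimensional fractional Brownian motion with Hurst index $H\in(1/4,1)$. The integrals are Young integrals if $H>1/2$ and geometric rough integrals otherwise.

The operators $P_t$ were studied by Baudoin and Coutin [1] and by Neuenkirch, Nourdin, Rößler and Tindel [19], who expanded them at $t=0$; see [3] for the density. Darses and Nourdin [10] asked what happens at a time $t>0$. For scalar elliptic equations with $H>1/2$, they obtained asymptotic expansions of $\mathrm E[f(X_{t+h})]$ and $\mathrm E[f(X_{t+h})|X_t]$ in the powers $h^{2mH+\ell}$, with no statement on convergence. Convergent pathwise expansions, on a random time interval, are known for analytic vector fields [5, 11]. For smooth vector fields, regularity in space is well understood [2, 4, 7], but we know of no result on analyticity in time.

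For $H=1/2$, much more than an asymptotic expansion is available. If the drift is dominated by the noise, then $P_t$ is an analytic semigroup, however far the coefficients are from being analytic. In the symmetric case it is a contraction for $\operatorname{Re}t>0$, and it is injective; see [24]. These facts are basic to parabolic theory, and it is natural to ask whether they survive without the Markov property.

The usual arguments do not apply. There is no semigroup and no resolvent. The equation cannot be complexified, because the $V_i$ are not analytic. By self-similarity a change of time is a change of the variance of the noise, but the laws of $\sqrt\lambda B$, $\lambda>0$, are mutually singular, so there is no likelihood to differentiate.

We show that analyticity nevertheless holds for every $H>1/4$. Set

$$S(\theta)=\{z\ne0:|\arg z|<\theta\},\qquad \alpha_H=\pi\min(H,1-H),\qquad \theta_H=\frac{\alpha_H}{2H}.$$

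Our assumption on the drift is

(D) $\quad V_0=\sum_{i=1}^du_iV_i$ for some functions $u_i\in C_b^\infty$.

It holds if $V_0=0$, and it holds for every $V_0$ if the equation is uniformly elliptic. Some such assumption is necessary, even under the parabolic Hörmander condition (Remark 3). Under (D), we prove that $P_tf(x)$ is holomorphic in $S(\theta_H)$ and that the second quantity in (1) is jointly analytic in $0<t_1<\dots<t_k$. In particular, the expansion of $\mathrm E[f(X_{t+h})]$ in [10] is a convergent power series.

If the $V_i$ are divergence-free and $V_0=0$, we obtain the explicit bound

$$\Big\|\frac{\mathrm d^m}{\mathrm dt^m}P_t\Big\|_{\mathrm L^2\to \mathrm L^2}\le\frac{m!}{(t\sin\theta_H)^m},\qquad m\ge0,\tag{3}$$

which depends neither on the vector fields nor on the dimensions. Injectivity behaves differently in this class: it always holds for $H\le1/2$, and it can fail for each $H>1/2$.

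Here is the idea of the proof. A time-ordered product only sees the part of the covariance of the noise that lies below the diagonal. For fractional noise, this part has the Fourier symbol $(\mathrm i\omega)^{1-2H}$, up to a positive constant. After multiplication by $\lambda\in S(\alpha_H)$, the symbol still has a positive real part. The result is no longer half the covariance of a real process, but it is half the covariance of a family of *non-commuting* self-adjoint Gaussian operators. Driving the equation by these operators gives a unitary evolution, and the analytic continuation of $P_t$ is a compression of it.

The representation of Gaussian weights as vacuum expectations goes back to Feynman and Vernon [12], and the way it yields a norm bound is familiar from multilinear Schur multipliers [18]. We treat the drift and the divergence by the Bernstein–Siciak method for separately analytic functions [23]. Our injectivity proof uses the reflection positivity of fractional Brownian motion; see [17].

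Section 2 collects the results that we quote. Section 3 establishes the contraction inequality and its optimality. Section 4 contains the main theorem, on the general equation, and Section 5 deals with injectivity.

## 2. Preliminaries

Let $Z^0$ be a deterministic piecewise linear function on $[0,T]$, put $Z^i=B^i$ for $1\le i\le d$, and consider

$$\mathrm dX_t=\sum_{i=0}^dV_i(X_t)\,\mathrm dZ^i_t,\qquad X_0=x.\tag{4}$$

Fix $p>1/H$ close to $1/H$. The process $B$ has a canonical $p$-rough path lift, which is the limit of the lifts of its piecewise linear interpolations [9, 14]. The solution of (4) is a continuous function of this lift and of $Z^0$, the latter in $q$-variation with $q>1$ close to $1$. It defines a flow of smooth diffeomorphisms, whose inverse is obtained by running the driver backwards. The flow preserves Lebesgue measure if the $V_i$ are divergence-free. We refer to [14], Chapters 9–11, for these facts.

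One can cut $[0,T]$ into $\mathcal N$ intervals on each of which the lift of $Z$ has $p$-variation at most one, with $\mathrm E[e^{c\mathcal N}]<\infty$ for all $c$. This is proved in [8] for $H\le 1/2$ and follows from Fernique's theorem for $H>1/2$. On each such interval, the displacement and the derivatives of the flow are bounded by deterministic constants ([14], Theorem 10.14 and Proposition 11.11). The chain rule then gives

$$\sup_{x,\,t\le T}|X^x_t-x|\le C\mathcal N,\qquad \sup_{x,\,t\le T}|\partial_x^\gamma X_t^x|\le C_\gamma^{\mathcal N}\quad(|\gamma|\ge1).\tag{5}$$

We write $e^{sV}$ for the flow of a vector field $V$. Given a partition $(s_j)$ of $[0,T]$ and $\Delta_j^i=Z^i_{s_j}-Z^i_{s_{j-1}}$, define the splitting scheme

$$X^N_0=x,\qquad X^N_{s_j}=e^{\Delta_j^dV_d}\circ\dots\circ e^{\Delta_j^0V_0}(X^N_{s_{j-1}}).$$

**Lemma 1.** *Along partitions whose mesh tends to zero, $\max_j|X^N_{s_j}-X_{s_j}|\to0$ in probability.*

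**Proof.** The scheme solves (4) with a driver $Z^N$ that moves one coordinate at a time. Each coordinate of $Z^N$ is the piecewise linear interpolation of $Z^i$, composed with a deterministic nondecreasing time change that preserves each cell.

We use the following result ([14], Theorem 15.37; see also [13]). Let $(B,B^N)$ be continuous centered Gaussian processes whose $d$ pairs of coordinates are independent. Suppose that their joint covariances have uniformly bounded two-dimensional $\rho$-variation, $\rho<2$, and that $\sup_t\mathrm E|B_t-B_t^N|^2\to0$. Then the lifts converge in probability in $p$-variation for $p>2\rho$.

For piecewise linear interpolations, the variation bound holds with $\rho=\max(1,1/(2H))$ by [14], Proposition 15.11. Monotone time changes do not increase it. Finally, $Z^{N,0}$ has bounded total variation and converges uniformly, hence in $q$-variation for every $q>1$. Continuity of the solution map concludes the proof. □

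We next recall the Girsanov theorem [21]. Let $W$ be the Wiener process in the Volterra representation of $B$, and let $v$ be an adapted process. If $H=1/2$, put $\psi=v$. Otherwise, with $\kappa=H-1/2$ and a suitable constant $c_H$, put

$$\psi(s)=\begin{cases}c_Hs^{\kappa}\displaystyle\int_0^s\frac{r^{-\kappa}v(r)}{(s-r)^{1+\kappa}}\,\mathrm dr,&H<1/2,\\[3mm] c_H\Big(s^{-\kappa}v(s)+\kappa s^\kappa\displaystyle\int_0^s\frac{s^{-\kappa}v(s)-r^{-\kappa}v(r)}{(s-r)^{1+\kappa}}\,\mathrm dr\Big),&H>1/2.\end{cases}\tag{6}$$

If $\psi$ satisfies Novikov's condition, then $B-\int_0^\cdot v$ is a fractional Brownian motion under the probability with density $\exp(\int_0^T\psi\cdot\mathrm dW-\frac12\int_0^T|\psi|^2)$.

We say that Hörmander's condition holds at $x$ if $V_1,\dots,V_d$ and their iterated brackets span $\mathbb R^n$ at $x$. In this case, for every $t>0$, the variable $X_t^x$ is smooth and nondegenerate in Malliavin's sense [2, 7]. By integration by parts ([20], Section 2.1), its density $p_t(x,\cdot)$ belongs to the Schwartz space $\mathscr S$. So does $p_t(x,\cdot)\mathrm E[G|X^x_t=\cdot\,]$ for every $G\in\mathbb D^\infty$.

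Finally, we shall use Vitali's theorem in the following form. Let $\Omega\subset\mathbb C^k$ be a connected open set that meets $\mathbb R^k$. If a bounded sequence of holomorphic functions on $\Omega$ converges on $\Omega\cap\mathbb R^k$, then it converges on $\Omega$ to a holomorphic function. The same holds for vector-valued and operator-valued functions, with weak convergence. Inner products are antilinear in the first variable.

## 3. Study of $P_t$ for divergence-free vector fields

For $\lambda>0$, let $P_t^\lambda$ be the operator $P_t$ of equation (2) with $B$ replaced by $\sqrt\lambda B$. Assumption (D) is not needed in this section.

**Theorem 1.** *Suppose that $V_0,\dots,V_d$ are divergence-free.*

1. *For each $t>0$, the map $\lambda\mapsto P_t^\lambda$ extends holomorphically to $S(\alpha_H)$, with values in the contractions of $\mathrm L^2(\mathbb R^n)$.*
2. *If $V_0=0$, then $t\mapsto P_t$ extends holomorphically to $S(\theta_H)$, with values in the contractions, and (3) holds.*
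3. *For every $H$, point 1 is false if $\alpha_H$ is replaced by a larger angle.*

**Remark 1.** For $H\le1/2$, the sector $S(\theta_H)$ is the right half-plane, as for a symmetric diffusion. For $H>1/2$, we do not know whether the angle in point 2 is optimal, because the examples used for point 3 have a drift.

### 3.1. Complex covariances

**Lemma 2.** *Let $A_1,\dots,A_M$ be self-adjoint operators and $C_0,\dots,C_M$ contractions on a Hilbert space $\mathcal H$. Let $\Omega\subset\mathbb C^k$ be a connected open set that meets $\mathbb R^k$. Let $G_{jm}$, $1\le m\le j\le M$, be holomorphic functions on $\Omega$ such that*

$$\operatorname{Re}\Big(\sum_{m<j}G_{jm}\bar a_ja_m+\frac12\sum_jG_{jj}|a_j|^2\Big)\ge0\qquad\text{for all }a\in\mathbb C^M.\tag{7}$$

*Suppose that, for real $\tau\in\Omega$, we have $G_{jm}(\tau)=\mathrm E[\xi_j\xi_m]$ for a real centered Gaussian vector $\xi=\xi(\tau)$. Then*

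$$\tau\mapsto\mathrm E\big[C_0e^{\mathrm i\xi_1A_1}C_1\cdots e^{\mathrm i\xi_MA_M}C_M\big]$$

*extends holomorphically to $\Omega$, with values in the contractions.*

**Proof.** Suppose first that each $A_j$ has finite spectrum, with spectral projections $\Pi_j(y)$. The expectation is the finite sum

$$\sum_{y_1,\dots,y_M}\exp\Big(-\sum_{m<j}G_{jm}y_jy_m-\frac12\sum_jG_{jj}y_j^2\Big)\,C_0\Pi_1(y_1)C_1\cdots\Pi_M(y_M)C_M,\tag{8}$$

which is holomorphic on $\Omega$. Fix $\tau\in\Omega$. By (7), the Hermitian matrix with entries $G_{jm}$ below the diagonal and $\operatorname{Re}G_{jj}$ on it is positive semidefinite. Hence there are $v_1,\dots,v_M\in\mathbb C^M$ with

$$\langle v_m,v_j\rangle=G_{jm}\quad(m<j),\qquad |v_j|^2=\operatorname{Re}G_{jj}.$$

Let $\mathsf W(v)$ be the Weyl operators on the bosonic Fock space $\mathcal F$ over $\mathbb C^M$, and let $\mathsf e$ be the vacuum vector [22]. These operators are unitary and satisfy

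$$\mathsf W(u)\mathsf W(v)=e^{-\mathrm i\operatorname{Im}\langle u,v\rangle}\mathsf W(u+v),\qquad\langle \mathsf e,\mathsf W(v)\mathsf e\rangle=e^{-|v|^2/2}.$$

Consequently,

$$\langle \mathsf e,\mathsf W(y_1v_1)\cdots\mathsf W(y_Mv_M)\mathsf e\rangle=\exp\Big(-\sum_{m<j}G_{jm}y_jy_m-\frac12\sum_jy_j^2\operatorname{Re}G_{jj}\Big).$$

The operators

$$\mathcal U_j=\sum_ye^{-\mathrm iy^2\operatorname{Im}G_{jj}/2}\,\Pi_j(y)\otimes\mathsf W(yv_j)$$

are unitary on $\mathcal H\otimes\mathcal F$. The operator (8) is the compression of $(C_0\otimes1)\mathcal U_1(C_1\otimes1)\cdots\mathcal U_M(C_M\otimes1)$ to $\mathcal H\otimes\mathsf e$. It is therefore a contraction.

In general, replace $A_j$ by $g_r(A_j)$, where the real Borel functions $g_r$ take finitely many values and converge pointwise to the identity. For real $\tau$ the expectations converge strongly, and Vitali's theorem applies. □

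### 3.2. The covariance of fractional noise

Let $\psi$ and $\varphi$ be complex step functions with values $b_j$ and $a_j$ on the cells $(s_{j-1},s_j]$ of a partition, and vanishing elsewhere. With $\Delta_j=B^1_{s_j}-B^1_{s_{j-1}}$, set

$$Q(\psi,\varphi)=\sum_{m<j}\bar b_ja_m\mathrm E[\Delta_j\Delta_m]+\frac12\sum_j\bar b_ja_j\mathrm E[\Delta_j^2].$$

We write $\hat\varphi(\omega)=\int e^{-\mathrm i\omega s}\varphi(s)\,\mathrm ds$ and

$$\|\varphi\|_H^2=\frac{\Gamma(1+2H)}{4\pi}\int_{\mathbb R}|\omega|^{1-2H}|\hat\varphi(\omega)|^2\,\mathrm d\omega.$$

**Lemma 3.** *With the principal branch of the power,*

$$Q(\psi,\varphi)=-\frac12\iint(s-u)_+^{2H}\,\mathrm d\bar\psi(s)\,\mathrm d\varphi(u)=\frac{\Gamma(1+2H)}{4\pi}\int_{\mathbb R}(\mathrm i\omega)^{1-2H}\,\overline{\hat\psi(\omega)}\,\hat\varphi(\omega)\,\mathrm d\omega.\tag{9}$$

*In particular,*

$$|\arg Q(\varphi,\varphi)|\le\pi|H-\tfrac12|,\qquad\operatorname{Re}Q(\varphi,\varphi)=\sin(\pi H)\|\varphi\|_H^2,\qquad|Q(\psi,\varphi)|\le\|\psi\|_H\|\varphi\|_H.\tag{10}$$

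**Proof.** The rectangular increment of $-\frac12(s-u)_+^{2H}$ over cells $j$ and $m$ equals $\mathrm E[\Delta_j\Delta_m]$ if $m<j$, equals $\frac12\mathrm E[\Delta_j^2]$ if $m=j$, and vanishes if $m>j$. Summation by parts gives the first equality.

For $\varepsilon>0$, Fourier inversion gives

$$s_+^{2H}e^{-\varepsilon s}=\frac{\Gamma(1+2H)}{2\pi}\int_{\mathbb R}(\varepsilon+\mathrm i\omega)^{-1-2H}e^{\mathrm i\omega s}\,\mathrm d\omega.$$

Moreover, $\iint e^{\mathrm i\omega(s-u)}\mathrm d\bar\psi(s)\mathrm d\varphi(u)=\omega^2\overline{\hat\psi}\hat\varphi$. Since $\hat\psi$ and $\hat\varphi$ are $O((1+|\omega|)^{-1})$, dominated convergence as $\varepsilon\to0$ gives the second equality. Finally, (10) follows because $(\mathrm i\omega)^{1-2H}$ has argument $\pm\pi(\frac12-H)$. □

For $\tau\in(0,\infty)^k$, put $t_0=0$ and $t_l=\tau_1+\dots+\tau_l$. Divide each block $(t_{l-1},t_l]$ into $N$ equal cells. For $a\in\mathbb C^{kN}$, let $Q_\tau(a)=Q(\varphi,\varphi)$, where $\varphi$ takes the values $a$ on these cells. The distance between two grid points is a linear combination of the $\tau_l$ with nonnegative coefficients. The coefficients of $Q_\tau$ therefore extend holomorphically to $\{\operatorname{Re}\tau_l>0\text{ for all }l\}$.

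**Lemma 4.** *There is a connected open set $\Omega_k$, depending only on $H$ and $k$, with $(0,\infty)^k\subset\Omega_k\subset\{\operatorname{Re}\tau_l>0\text{ for all }l\}$, such that $\operatorname{Re}Q_\tau(a)\ge0$ for all $\tau\in\Omega_k$ and all $N$, $a$. One can take $\Omega_1=S(\theta_H)$.*

**Proof.** If $k=1$, then $Q_\tau=\tau^{2H}Q_1$. The claim follows from (10), since $2H\theta_H=\frac\pi2-\pi|H-\frac12|$.

Let $k\ge2$. Denote by $\varphi_l$ the restriction of $\varphi$ to the $l$th block, rescaled to $(0,1]$, and put $|a|_H^2=\sum_l\|\varphi_l\|_H^2$. All constants below are independent of $N$ and $a$.

(i) *Lower bound for real $\tau$.* Let $\varphi_-=\varphi\mathbf 1_{(0,t_l]}$. By definition $Q(\varphi_-,\varphi-\varphi_-)=0$, so (10) gives

$$\sin(\pi H)\|\varphi_-\|_H^2=\operatorname{Re}Q(\varphi_-,\varphi)\le\|\varphi_-\|_H\|\varphi\|_H.$$

Taking differences and rescaling, we get $\tau_l^H\|\varphi_l\|_H\le2\|\varphi\|_H/\sin(\pi H)$. Hence $\operatorname{Re}Q_\tau(a)\ge c(\tau)|a|_H^2$ with $c(\tau)>0$.

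(ii) *Upper bound for complex $\tau$.* Let $\tau$ range over a compact subset of $\{\operatorname{Re}\tau_l>0\text{ for all }l\}$. The $l$th diagonal block of $Q_\tau(a)$ is $\tau_l^{2H}Q(\varphi_l,\varphi_l)$. For $m<l$, put $L=\sum_{m<j<l}\tau_j$. By (9), the $(l,m)$ block is

$$Q_{lm}=-\frac12\iint\big(\tau_ls+L+\tau_m(1-u)\big)^{2H}\,\mathrm d\bar\varphi_l(s)\,\mathrm d\varphi_m(u).$$

Both jump measures have total mass zero, so affine functions of $(s,u)$ integrate to zero. Thus $Q_{lm}=0$ if $H=1/2$. Otherwise, we insert the formula

$$z^{2H}=\frac1{\Gamma(-2H)}\int_0^\infty\big(e^{-rz}-1+rz\mathbf 1_{\{H>1/2\}}\big)r^{-1-2H}\,\mathrm dr,\qquad\operatorname{Re}z\ge0,$$

and integrate by parts in $s$ and $u$. With $\mathcal L$ the Laplace transform and $\check\varphi_m(u)=\varphi_m(1-u)$, this gives

$$Q_{lm}=\frac{\tau_l\tau_m}{2\Gamma(-2H)}\int_0^\infty e^{-rL}\,\mathcal L\bar\varphi_l(r\tau_l)\,\mathcal L\check\varphi_m(r\tau_m)\,r^{1-2H}\,\mathrm dr.\tag{11}$$

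For a step function $g$ on $(0,1]$, we have $\mathcal Lg(z)=\frac1{2\pi}\int\hat g(\omega)(z-\mathrm i\omega)^{-1}\mathrm d\omega$. Also, $|r\tau_l-\mathrm i\omega|\ge c(r+|\omega|)$. Therefore

$$r^{1/2-H}|\mathcal Lg(r\tau_l)|\le C\int_{\mathbb R}\frac{(r/|\omega|)^{1/2-H}}{r+|\omega|}\,|\omega|^{1/2-H}|\hat g(\omega)|\,\mathrm d\omega.$$

The kernel is homogeneous of degree $-1$, and $\int_0^\infty r^{-H}(1+r)^{-1}\mathrm dr<\infty$. It is thus bounded on $\mathrm L^2(0,\infty)$ by [15], Theorem 319. The Cauchy–Schwarz inequality in (11) yields $|Q_{lm}|\le C\|\varphi_l\|_H\|\varphi_m\|_H$, and so $|Q_\tau(a)|\le C|a|_H^2$.

(iii) *Conclusion.* Fix $\tau^0\in(0,\infty)^k$. By (ii) and Cauchy's estimates, $|Q_\tau(a)-Q_{\tau^0}(a)|\le C|\tau-\tau^0||a|_H^2$ near $\tau^0$. By (i), $\operatorname{Re}Q_\tau\ge0$ in a complex ball centered at $\tau^0$ that does not depend on $N$. Let $\Omega_k$ be the union of these balls. □

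### 3.3. Proof of Theorem 1, points 1 and 2

We prove a more general statement, which is also needed in Section 4. Here the $V_i$ are arbitrary vector fields in $C_b^\infty$. Let $\mu(\mathrm dx)=w(x)\,\mathrm dx$, where $w=1$ or $w(x)=\exp(-\sqrt{1+|x|^2})$. Then $c_i=w^{-1}\operatorname{div}(wV_i)$ belongs to $C_b^\infty$.

Given $\tau\in(0,\infty)^k$ and $\zeta\in\mathbb R^k$, let $Z^0$ be linear on each $[t_{l-1},t_l]$, with increment $\zeta_l$. Let $X$ solve (4), and put

$$Y_t=\sum_{i=0}^d\int_0^tc_i(X_s)\,\mathrm dZ_s^i.$$

The pair $(X,Y)$ solves an equation of type (4) in $\mathbb R^{n+1}$. Fix continuous functions $f_1,\dots,f_{k-1}$ bounded by one. For $\beta\in\mathbb C$, define

$$F(\tau,\zeta,\beta)f(x)=\mathrm E\big[f_1(X^x_{t_1})\cdots f_{k-1}(X^x_{t_{k-1}})f(X^x_{t_k})\exp(\beta Y^x_{t_k})\big].\tag{12}$$

**Proposition 1.** *If $\zeta\in\mathbb R^k$ and $\operatorname{Re}\beta=1/2$, then $\tau\mapsto F(\tau,\zeta,\beta)$ extends holomorphically to $\Omega_k$, with values in the contractions of $\mathrm L^2(\mu)$.*

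**Proof.** Consider the operators

$$R^i_sf(x)=f(e^{sV_i}x)\exp\Big(\beta\int_0^sc_i(e^{rV_i}x)\,\mathrm dr\Big).$$

By Liouville's formula, they form a strongly continuous unitary group on $\mathrm L^2(\mu)$. By Stone's theorem, $R^i_s=e^{\mathrm isA_i}$ with $A_i$ self-adjoint.

Use the grid of Lemma 4, and let $F^N$ be defined by (12) with the splitting scheme $(X^N,Y^N)$ in place of $(X,Y)$. Then

$$F^N=\mathrm E[\Lambda_1f_1\Lambda_2\cdots f_{k-1}\Lambda_k].$$

Here $f_l$ acts by multiplication, and $\Lambda_l$ is the product, from left to right over the cells $j$ of the $l$th block, of the operators $R^0_{\zeta_l/N}R^1_{\Delta_j^1}\cdots R^d_{\Delta_j^d}$.

The factors $R^0_{\zeta_l/N}$ and $f_l$ are deterministic contractions that do not depend on $\tau$. The coordinates of $B$ are independent, so the form in (7) associated with the variables $\Delta_j^i$, $i\ge1$, is $\sum_{i=1}^dQ_\tau(a^i)$. By Lemmas 2 and 4, $F^N$ extends holomorphically to $\Omega_k$ as a contraction.

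Now let $\tau$ be real and let $f$ be continuous with compact support. The random variable whose expectation is $F^Nf(x)$ has norm at most $\|f\|_{\mathrm L^2(\mu)}$ in $\mathrm L^2(\mu\otimes\mathbf P)$. By Lemma 1, it converges in probability for every $x$. It therefore converges weakly in $\mathrm L^2(\mu\otimes\mathbf P)$. Taking all $f_l=1$, we obtain

$$\int\mathrm E\big[|f(X^x_{t_k})|^2\exp(Y^x_{t_k})\big]\mu(\mathrm dx)\le\int|f|^2\,\mathrm d\mu.$$

This is an inequality between two measures, so it extends to all Borel $f$. Thus (12) defines a contraction on $\mathrm L^2(\mu)$, and $F^N\to F$ weakly for real $\tau$. Vitali's theorem concludes the proof. □

If the $V_i$ are divergence-free, take $w=1$ and $k=1$, so that $Y=0$. By self-similarity,

$$P_t^\lambda=F(\lambda^{1/(2H)}t,\,t,\,1/2),$$

and $\lambda\mapsto\lambda^{1/(2H)}t$ maps $S(\alpha_H)$ onto $S(\theta_H)$. This proves point 1. If $V_0=0$, then $P_t=F(t,0,1/2)$. The disc with center $t$ and radius $t\sin\theta_H$ lies in $S(\theta_H)$, so Cauchy's estimates give (3). □

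### 3.4. Proof of Theorem 1, point 3

We first explain how to realize unitary linear systems. Write $x=(a,b)\in\mathbb C^2=\mathbb R^4$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to one on $[1,2]$, and a nonzero real $g\in C_c^\infty(1,2)$. If $A$ is skew-Hermitian, the vector field $\chi(|x|)Ax$ is divergence-free and its flow preserves $|x|$. On the shell $1\le|x|\le2$, equations built from such vector fields are linear.

For $\omega\in\mathbb R$, consider

$$\mathrm da=-\sqrt\lambda\,b\,\mathrm dB,\qquad\mathrm db=-\mathrm i\omega b\,\mathrm dt+\sqrt\lambda\,a\,\mathrm dB.$$

Let $m(\lambda)=\mathrm E[a_1]$ for the initial value $(1,0)$. With $f(x)=g(|x|)a$, we have $m(\lambda)=\langle f,P_1^\lambda f\rangle/\|f\|^2$.

Put $\varphi(s)=e^{\mathrm i\omega s}\mathbf 1_{(0,1]}(s)$ and $\Xi=\int_0^\cdot\varphi\,\mathrm dB$. The pair $(a_s,e^{\mathrm i\omega s}b_s)$ solves a linear equation driven by $\sqrt\lambda\,\Xi$. Let $\|\Xi\|$ be the homogeneous $p$-variation norm of the lift of $\Xi$, which has all moments. Then

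$$\Big|a_1-1+\lambda\iint_{0<u<s<1}\mathrm d\Xi_u\,\mathrm d\bar\Xi_s\Big|\le C\lambda^{3/2}\|\Xi\|^3.$$

Indeed, this is the Euler estimate ([14], Corollary 10.15) when $\sqrt\lambda\|\Xi\|\le1$, and it follows from $|a_1|\le1$ otherwise.

By the proof of Lemma 1, the double integral is the limit in probability of its splitting approximations. These are Gaussian polynomials of degree two, so their expectations converge as well. The expectations are $Q(\varphi_N,\varphi_N)$, for step approximations $\varphi_N$ of $\varphi$ with uniformly bounded variation. By (9) and dominated convergence,

$$m(\lambda)=1-\lambda Q_\omega+O(\lambda^{3/2}),\qquad Q_\omega=\frac{\Gamma(1+2H)}{4\pi}\int_{\mathbb R}(\mathrm i\nu)^{1-2H}\frac{4\sin^2((\nu-\omega)/2)}{(\nu-\omega)^2}\,\mathrm d\nu.$$

Divide $Q_\omega$ by $(\mathrm i\omega)^{1-2H}$. The region $|\nu-\omega|>|\omega|/2$ contributes $O(1/|\omega|)$, and dominated convergence applies on its complement. Hence

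$$Q_\omega\sim\tfrac12\Gamma(1+2H)(\mathrm i\omega)^{1-2H}\qquad\text{as }\omega\to\pm\infty.$$

Suppose that point 1 holds on $S(\alpha)$. The functions $(1-m(r\lambda))/r$, $r>0$, have nonnegative real part there, so they form a normal family. As $r\to0$, they converge to $\lambda Q_\omega$ for $\lambda>0$, hence on all of $S(\alpha)$. Thus $\operatorname{Re}(\lambda Q_\omega)\ge0$ on $S(\alpha)$. Letting $\omega\to\pm\infty$ gives $\alpha\le\frac\pi2-\pi|H-\frac12|=\alpha_H$. □

## 4. Study of the analyticity in time for general equations

We now drop the assumption on the divergence. The following is our main result.

**Theorem 2.** *Let $H\in(1/4,1)$ and assume (D).*

1. *For every $f\in C_b^\infty$ and $x\in\mathbb R^n$, the function $t\mapsto P_tf(x)$ extends holomorphically to $S(\theta_H)$. If $f$ is only bounded and Borel, the same holds for $t\mapsto P_tf\in\mathrm L^2_{\mathrm{loc}}(\mathbb R^n)$.*
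2. *For every $f_1,\dots,f_k\in C_b^\infty$ and $x\in\mathbb R^n$, the function $\mathrm E[f_1(X_{t_1}^x)\cdots f_k(X^x_{t_k})]$ is real analytic on $\{0<t_1<\dots<t_k\}$.*
3. *Suppose that Hörmander's condition holds at $x$. Then $t\mapsto p_t(x,\cdot)$ extends to a holomorphic map from $S(\theta_H)$ to $\mathscr S$. Moreover, for $f\in C_b^\infty$, the map*
$$(t,h)\mapsto p_t(x,\cdot)\,\mathrm E[f(X^x_{t+h})|X^x_t=\cdot\,]\in\mathscr S$$
*is real analytic on $(0,\infty)^2$.*

**Remark 2.** 1. The Taylor series of $P_{t+h}f(x)$ in $h$ converges to this function for $|h|<t\sin\theta_H$. In the setting of [10], all noninteger powers of $h$ therefore cancel in the unconditional expansion.

2. Suppose that two equations satisfy (D), possibly with different Hurst indices, and that their solutions have the same law as processes on some open time interval. By point 2, they have the same law on $[0,\infty)$.

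**Remark 3.** Assumption (D) cannot be dropped. The process $X_t=(B_t,\int_0^t\sin B_s\,\mathrm ds)$ solves an equation satisfying the parabolic Hörmander condition. Let $f\in C_b^\infty$ be positive on $\{y_2>1\}$ and zero elsewhere. Then $P_tf(0)=0$ for $t\le1$. Since the law of $B$ has full support, $P_tf(0)>0$ for $t>1$.

### 4.1. Two lemmas from complex analysis

In this subsection, $\Omega\subset\mathbb C^k$ is a connected open set that meets $\mathbb R^k$, and $E$ is a separable Hilbert space. The first lemma is a version of Hartogs' lemma.

**Lemma 5.** *Let $a_j:\Omega\to E$ be holomorphic and let $\ell_j>0$. Suppose that the functions $U_j=\ell_j^{-1}\log\|a_j\|$ are locally uniformly bounded above, and that $U_j\to-\infty$ at each real point of $\Omega$. Then $U_j\to-\infty$ locally uniformly on $\Omega$.*

**Proof.** The $U_j$ are plurisubharmonic. Subtracting a constant, we may assume that $U_j\le0$ on a closed polydisc in $\Omega$ with real center. Let $z$ lie in the product of the corresponding upper half-discs, whose real diameters we call $I_1,\dots,I_k$. Let $\omega_l$ be the harmonic measure of the $l$th half-disc seen from $z_l$. Subharmonicity in each variable gives

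$$U_j(z)\le\int_{I_1\times\dots\times I_k}U_j\,\mathrm d\omega_1\cdots\mathrm d\omega_k,$$

and the right side tends to $-\infty$ by Fatou's lemma.

By [16], Theorem 4.1.9, a sequence of subharmonic functions that is locally uniformly bounded above on a connected open set either tends to $-\infty$ locally uniformly, or has a subsequence converging in $\mathrm L^1_{\mathrm{loc}}$. The second case is impossible, since $U_j\to-\infty$ on an open set. □

**Lemma 6.** *Let $\Phi(\tau,\eta)\in E$ be defined for $\tau\in\Omega\cap\mathbb R^k$ and $\eta\in\mathbb C^m$, and be entire in $\eta$. Suppose that, for each real $\eta$, the function $\Phi(\cdot,\eta)$ extends holomorphically to $\Omega$, with a bound independent of $\eta$. Then $\Phi$ extends holomorphically to $\Omega\times\mathbb C^m$.*

**Proof.** By Vitali's theorem, the extension is weakly continuous in $\eta\in\mathbb R^m$ for each $\tau\in\Omega$. Let $a_\nu(\tau)$, $\nu\in\mathbb Z^m$, be the Fourier coefficients of

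$$\vartheta\mapsto\Phi(\tau,\cos\vartheta_1,\dots,\cos\vartheta_m).$$

They are holomorphic and uniformly bounded on $\Omega$. For real $\tau$, this periodic function is entire, so $|\nu|^{-1}\log\|a_\nu(\tau)\|\to-\infty$. By Lemma 5, the convergence is locally uniform on $\Omega$.

The Chebyshev polynomials satisfy $|T_r(z)|\le(1+2|z|)^r$. Hence the series $\sum_\nu a_\nu(\tau)\prod_jT_{|\nu_j|}(\eta_j)$ converges locally uniformly on $\Omega\times\mathbb C^m$. For real $\tau$, it equals $\Phi$ when $\eta\in[-1,1]^m$, and therefore for all $\eta$. □

### 4.2. Complex drifts

From now on, $w(x)=\exp(-\sqrt{1+|x|^2})$, so that $\mu$ is finite. For bounded $f$, formula (12) makes sense for every $\beta\in\mathbb C$, by (5) applied to $(X,Y)$.

**Lemma 7.** *Assume (D), and let $f$ be bounded and Borel. For each $\tau\in(0,\infty)^k$, the map $(\zeta,\beta)\mapsto F(\tau,\zeta,\beta)f$ extends to an entire function from $\mathbb C^{k+1}$ to $\mathrm L^2(\mu)$.*

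**Proof.** Let $(X^\circ,Y^\circ)$ be the solution for $\zeta=0$, and write $u=(u_1,\dots,u_d)$. Let $\psi_l$ be given by (6) with

$$v=\tau_l^{-1}u(X^\circ)\mathbf 1_{(t_{l-1},t_l]}.$$

We claim that $\int_0^{t_k}|\psi_l|^2$ has exponential moments of every order, uniformly in $x$.

If $H\le1/2$, then $\psi_l$ is bounded. If $H>1/2$, write the integrand in (6) using

$$v(s)-(s/r)^\kappa v(r)=\big(v(s)-v(r)\big)+v(r)\big(1-(s/r)^\kappa\big).$$

Since $\kappa<1/2$, we obtain

$$|\psi_l(s)|\le C\|u(X^\circ)\|_{1/2}\Big(1+\sum_{j:\,t_j<s}(s-t_j)^{-\kappa}\Big),$$

where $\|\cdot\|_\gamma$ is the full $\gamma$-Hölder norm and the sum includes $j=0$. The last factor is square integrable. Fix $\gamma\in(1/2,H)$. The basic Young estimate and the boundedness of $u$ give

$$|u(X_t^\circ)-u(X_s^\circ)|\le C\min(1,\|B\|_\gamma|t-s|^\gamma)\le C\|B\|_\gamma^{1/(2\gamma)}|t-s|^{1/2}.$$

Thus $\int|\psi_l|^2\le C(1+\|B\|_\gamma^{1/\gamma})$. As $1/\gamma<2$, Fernique's theorem proves the claim.

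For $\zeta\in\mathbb C^k$, put $\psi_\zeta=\sum_l\zeta_l\psi_l$ and, with the bilinear dot product,

$$\mathcal E_\zeta=\exp\Big(\int_0^{t_k}\psi_\zeta\cdot\mathrm dW-\frac12\int_0^{t_k}\psi_\zeta\cdot\psi_\zeta\,\mathrm ds\Big).$$

The claim, the Cauchy–Schwarz inequality and the exponential supermartingale bound show that all moments of $|\mathcal E_\zeta|$ are bounded, uniformly in $x$ and locally uniformly in $\zeta$.

For real $\zeta$, the process $\widetilde B=B-\int_0^\cdot u(X^\circ)\,\mathrm dZ^0$ is a fractional Brownian motion under $\mathcal E_\zeta\,\mathbf P$. The lift of $B$ is the translate of the lift of $\widetilde B$ by the Lipschitz path $\int_0^\cdot u(X^\circ)\,\mathrm dZ^0$, as one sees by piecewise linear approximation. By (D),

$$V_0=\sum_{i=1}^du_iV_i,\qquad c_0=\sum_{i=1}^du_ic_i+\varrho,\qquad\text{where }\varrho=\sum_{i=1}^dV_i\cdot\nabla u_i.$$

Therefore $(X^\circ,\,Y^\circ+\int_0^\cdot \varrho(X^\circ)\,\mathrm dZ^0)$ solves the equation for $(X,Y)$ driven by $(Z^0,\widetilde B)$. It follows that

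$$F(\tau,\zeta,\beta)f(x)=\mathrm E\Big[\prod_{l<k}f_l(X^\circ_{t_l})\,f(X^\circ_{t_k})\exp\Big(\beta Y^\circ_{t_k}+\beta\sum_{l=1}^k\frac{\zeta_l}{\tau_l}\int_{t_{l-1}}^{t_l}\varrho(X_s^\circ)\,\mathrm ds\Big)\mathcal E_\zeta\Big].$$

The integrand is entire in $(\zeta,\beta)$. By (5) and the moment bound above, its norm in $\mathrm L^2(\mu\otimes\mathbf P)$ is locally bounded. Morera's theorem concludes the proof. □

### 4.3. Proof of Theorem 2

(i) *Analyticity in $\mathrm L^2(\mu)$.* Let $f_1,\dots,f_k$ be bounded Borel functions, continuous except possibly for $f_k$. We may assume that they are bounded by one. Apply Lemma 6 to

$$\Phi(\tau,\zeta,\xi)=F(\tau,\zeta,\tfrac12+\mathrm i\xi)f_k,\qquad\eta=(\zeta,\xi).$$

Its hypotheses are Proposition 1 and Lemma 7. Evaluating the extension at $\zeta=\tau$ and $\xi=\mathrm i/2$, we find that

$$\Psi(\tau)(x)\triangleq\mathrm E[f_1(X^x_{t_1})\cdots f_k(X^x_{t_k})]$$

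extends to a holomorphic map from $\Omega_k$ to $\mathrm L^2(\mu)$. For $k=1$, this is the second assertion of point 1.

(ii) *Analyticity at each starting point.* Let all the $f_l$ belong to $C_b^\infty$. By (5), $\Psi(\tau)$ is a smooth function of $x$ for real $\tau$. Take $\chi\in C_c^\infty(\mathbb R^n)$, and let $a_\nu(\tau)$, $\nu\in\mathbb Z^n$, be the Fourier coefficients of $\chi\Psi(\tau)$ on a cube whose interior contains the support of $\chi$.

These coefficients are holomorphic and locally uniformly bounded on $\Omega_k$. For real $\tau$, they decrease faster than any power of $|\nu|$. By Lemma 5 with $\ell_\nu=\log(2+|\nu|)$, they do so locally uniformly on $\Omega_k$. The Fourier series thus converges at every $x$, locally uniformly in $\tau$, and extends $\chi(x)\Psi(\tau)(x)$ holomorphically to $\Omega_k$. This proves points 1 and 2.

(iii) *Densities.* Fix $x$. The map that sends $f\in C_b^\infty$ to the extension of $P_tf(x)$ is linear, with values in the Fréchet space of holomorphic functions on $S(\theta_H)$. Its graph is closed, because $f\mapsto P_tf(x)$ is continuous for real $t$. Hence, for each compact $K\subset S(\theta_H)$, there are $C$ and $r$ such that

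$$\sup_{t\in K}|P_tf(x)|\le C\|f\|_{C_b^r}.$$

Let $(h_\nu)_{\nu\in\mathbb N^n}$ be the Hermite functions, and put $a_\nu(t)=P_th_\nu(x)$. Each $C_b^r$ norm of $h_\nu$ grows at most polynomially in $|\nu|$, and hence so does $\sup_K|a_\nu|$. For real $t$, the $a_\nu(t)$ are the Hermite coefficients of $p_t(x,\cdot)\in\mathscr S$, so they decrease rapidly. By Lemma 5, they decrease rapidly locally uniformly on $S(\theta_H)$. Thus $\sum_\nu a_\nu(t)h_\nu$ is the required holomorphic map with values in $\mathscr S$.

For the last assertion, repeat this argument on $\Omega_2$ with $a_\nu(t,h)=\mathrm E[h_\nu(X^x_t)f(X^x_{t+h})]$. For real $(t,h)$, these are the Hermite coefficients of $p_t(x,\cdot)\mathrm E[f(X^x_{t+h})|X_t^x=\cdot\,]$, which belongs to $\mathscr S$ since $f(X^x_{t+h})\in\mathbb D^\infty$. □

## 5. Study of the injectivity of $P_t$

In this section, $V_0=0$ and the $V_i$ are divergence-free. The random operator $U_t(B):f\mapsto f(X_t^\cdot)$ is unitary on $\mathrm L^2(\mathbb R^n)$, and $P_t=\mathrm E[U_t(B)]$. The inverse of $U_t(B)$ is $U_t(B_{t-\cdot}-B_t)$, which has the same law. Hence $P_t$ is self-adjoint. If $X_0$ is independent of $B$ and has density $\rho\in\mathrm L^2$, then $X_t$ has density $P_t\rho$.

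An analytic semigroup is injective at every time. The family $P_t$ need not be.

**Theorem 3.**

1. *If $H\le1/2$, then for every $f\in\mathrm L^2(\mathbb R^n)$ there is a positive measure $\sigma_f$ on $[0,\infty)$, of mass $\|f\|^2$, such that*
$$\langle f,P_tf\rangle=\int_{[0,\infty)} e^{-rt}\,\sigma_f(\mathrm dr),\qquad t\ge0.$$
*In particular, $P_t$ is injective for every $t$, so the law of $X_t$ determines the initial density in $\mathrm L^2$.*
2. *For every $H>1/2$, there are compactly supported smooth divergence-free vector fields $V_1,V_2$ on $\mathbb R^4$, a time $t_0>0$ and two distinct smooth initial densities that give the same law at time $t_0$.*

### 5.1. Proof of Theorem 3, point 1

Let $B$ be two-sided and put $\check B_u=B_{-u}$ for $u\ge0$. The flow from time $-s$ to time $0$ is the inverse of the flow driven by $\check B$ on $[0,s]$. By stationarity of the increments,

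$$\langle f,P_{s+t}f\rangle=\mathrm E\langle U_s(\check B)f,U_t(B)f\rangle.\tag{13}$$

In each coordinate, the covariance of $\check B_u$ and $B_v$ is

$$K(u,v)=\tfrac12\big(u^{2H}+v^{2H}-(u+v)^{2H}\big).$$

It vanishes if $H=1/2$. If $H<1/2$, it equals

$$\frac H{\Gamma(1-2H)}\int_0^\infty(1-e^{-ru})(1-e^{-rv})r^{-1-2H}\,\mathrm dr.$$

In both cases, $K$ is positive semidefinite. If $R_H$ denotes the covariance of $B$, then $R_H-K$ is positive semidefinite too, being the covariance of $(B-\check B)/\sqrt2$.

Consequently, $(\check B,B)$ on $[0,\infty)$ has the law of $(G+G',G+G'')$, where $G,G',G''$ are independent continuous centered Gaussian processes with covariances $K$, $R_H-K$ and $R_H-K$. Given $G$, the two paths are independent and have the same law. With $M_t=\mathrm E[U_t(G+G')f|G]$, identity (13) becomes

$$\langle f,P_{s+t}f\rangle=\mathrm E\langle M_s,M_t\rangle.$$

The function $t\mapsto\langle f,P_tf\rangle$ is therefore positive definite on the additive semigroup $[0,\infty)$. It is also bounded and continuous. By the Bernstein–Widder theorem ([6], Section 4.4), it is the Laplace transform of a finite positive measure on $[0,\infty)$. In particular, $\langle f,P_tf\rangle>0$ whenever $f\ne0$. □

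### 5.2. Proof of Theorem 3, point 2

As in Section 3.4, we realize on a shell of $\mathbb C^2$ the linear system

$$\mathrm da=\mathrm iRa\,\mathrm dB^1-\varepsilon b\,\mathrm dB^2,\qquad\mathrm db=\varepsilon a\,\mathrm dB^2,$$

where $R>0$ and $0<\varepsilon\le1$. Let $m(t)=\mathrm E[a_t]$ for the initial value $(1,0)$. The symmetry $B^1\to-B^1$ shows that $m$ is real. The symmetry $B^2\to-B^2$ shows that $\mathrm E[a_t]=m(t)a_0$ for every initial value $(a_0,b_0)$.

Replace $B^2$ for a moment by a piecewise linear interpolation. Iterating the equation from $(1,0)$ gives

$$a_1=\sum_{j\ge0}(-\varepsilon^2)^j\int_{0<u_1<s_1<\dots<u_j<s_j<1}e^{\mathrm iR\left(B^1_1-\sum_l(B^1_{s_l}-B^1_{u_l})\right)}\prod_{l=1}^j\mathrm dB^2_{u_l}\,\mathrm dB^2_{s_l}.$$

Since $H>1/2$, the increments of $B^2$ are positively correlated. By Wick's formula, the expectation of the $j$th term has modulus at most $\varepsilon^{2j}\mathrm E[(B_1^2)^{2j}]/(2j)!=(\varepsilon^2/2)^j/j!$. Letting the mesh tend to zero, we get

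$$m(1)\le e^{-R^2/2}-\varepsilon^2J+\varepsilon^4,$$

where

$$J=H(2H-1)\iint_{0<u<s<1}(s-u)^{2H-2}\exp\Big(-\frac{R^2}2\operatorname{Var}(B^1_1-B^1_s+B^1_u)\Big)\,\mathrm du\,\mathrm ds\le\frac12.$$

Let $R$ be large and put $\delta=R^{-1/H}$. If $u<\delta$ and $s>1-\delta$, the variance is at most $4/R^2$. Hence $J\ge H(2H-1)e^{-2}R^{-2/H}$. Choosing $\varepsilon^2=J/2$, we obtain

$$m(1)\le e^{-R^2/2}-J^2/4<0$$

for $R$ large enough. Since $m$ is continuous and $m(0)=1$, it vanishes at some $t_0\in(0,1)$.

The nonzero function $f(x)=g(|x|)\operatorname{Re}a$ therefore satisfies $P_{t_0}f=0$, and it has integral zero. Let $\rho$ be a smooth compactly supported probability density that is positive on the support of $f$. For small $c>0$, the functions $\rho+cf$ and $\rho-cf$ are distinct probability densities with the same image under $P_{t_0}$. □
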